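\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Hil}{{\mathcal H}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\e}{{\mathrm e}}
\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[A convergent invariant formula for star products]
{A convergent invariant formula for star products with separation of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write every star product with separation of variables on a pseudo-K\"ahler manifold as a series of pairings of iterated covariant derivatives. For the standard product the terms are rational in the deformation parameter, and for analytic metrics we bound the distance to their poles with the optimal order. Whenever the form is induced by coherent states, the series converges to Berezin's exact product.
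\end{abstract}
\subjclass[2020]{53D55, 53C55, 81S10}
\keywords{deformation quantization with separation of variables, Chern connection, covariant symbols}

\maketitle

\section{Star products with separation of variables}

Consider a pseudo-K\"ahler manifold $M$ of complex dimension $m$ with the form $\omega_{-1}=ig_{k\bar l}\,dz^k\wedge d\bar z^l$. We write $\p_k=\p/\p z^k$ and $\bp_l=\p/\p\bar z^l$, sum over repeated indices, and denote by $g^{\bar lk}$ the inverse of $g_{k\bar l}=\p_k\bp_l\Phi$, where $\Phi$ is a local potential. A star product \cite{BFFLS} with separation of variables is an associative product
\[
   u\ast v=\sum_{r\geq0}\nu^rC_r(u,v)=uv+\nu g^{\bar lk}\,\bp_lu\,\p_kv+\ldots
\]
on $C^\infty(M)[[\nu]]$ with the unit $1$, such that the bidifferential operators $C_r$ involve only antiholomorphic derivatives of $u$ and only holomorphic derivatives of $v$. Such products were constructed in \cite{K1} and \cite{BW}. By \cite{K1}, they correspond bijectively to the closed formal $(1,1)$-forms
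\[
   \omega=i\omega_{k\bar l}\,dz^k\wedge d\bar z^l=\nu^{-1}\omega_{-1}+\omega_0+\nu\omega_1+\ldots.
\]
If $\Psi=\nu^{-1}\Phi+\ldots$ is a local potential of $\omega$ and
\[
   X_k=\p_k+\p_k\Psi,\qquad Y_l=\bp_l+\bp_l\Psi,
\]
then the corresponding product satisfies
\begin{equation}\label{E:char}
   (\p_k\Psi)\ast v=X_kv,\qquad u\ast(\bp_l\Psi)=Y_lu.
\end{equation}
The product with $\omega=\nu^{-1}\omega_{-1}$ is called standard.

Let $\eta^k,\bar\eta^l$ be the fibre coordinates on $TM$. Karabegov \cite{K3} encoded a product in its total symbol
\begin{equation}\label{E:T}
   T=\e^{-\eta^k\p_k\Phi-\bar\eta^l\bp_l\Phi}\left(\e^{\eta^k\p_k\Phi}\ast\e^{\bar\eta^l\bp_l\Phi}\right),
\end{equation}
a global formal function on $TM$, and proved for the standard product the invariant formula
\begin{equation}\label{E:old}
   T=\sum_{r\geq0}\nu^r\left(E^{-1}(Q+\gamma)\right)^r1.
\end{equation}
Here $\gamma=g_{k\bar l}\eta^k\bar\eta^l$, $E$ is the Euler operator in $\bar\eta$, and $Q$ is built from the K\"ahler connection and the covariant derivatives of its curvature. There are also formulas in terms of graphs \cite{G}, \cite{Xu} and a local operator formula \cite{K2}. Those of \cite{G} and \cite{K2} cover all $\omega$, and Gammelgaard \cite{G} asked for expressions through covariant derivatives and global forms. All these formulas are identities of formal series, and (\ref{E:old}) diverges already on the unit disc. Summed expressions are known in the presence of symmetry, see \cite{BBEW}, \cite{AL}, \cite{HS}.

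We replace (\ref{E:old}) with an invariant formula which holds for every $\omega$ and remains meaningful when $\nu$ is a number. It reads
\begin{equation}\label{E:main}
   u\ast v=\sum_{n\geq0}B_n(u,v),\qquad B_n(u,v)=H_n^{-1}\left(\bar\D^nu,\D^nv\right).
\end{equation}
Here $H_n$ is a metric on $S^nT^{1,0}M$ determined by a three-term recursion from $H_0=1$ and $H_1=(\omega_{k\bar l})$, and $\D,\bar\D$ are the Chern connections of these metrics (Theorem \ref{T:formal}). For the standard product each $B_n$ is rational in $\nu$. If the metric is real analytic, $B_n$ has no poles for $|\nu|\leq c/n$ and is of size at most $(Cn|\nu|)^n$ there (Theorem \ref{T:analytic}). The order $1/n$ is optimal for every nonflat K\"ahler metric (Theorem \ref{T:poles}). For a numerical form $\omega$ the positivity of all $H_n$ forces the existence of coherent states. Whenever these exist, the series (\ref{E:main}) converges to Berezin's product of covariant symbols \cite{Ber}, and we describe exactly the functions $v$ for which the series for $\bar v\ast v$ is locally bounded (Theorem \ref{T:conv}). As an application, Berezin's product on an arbitrary projective submanifold is given by the standard star product up to an exponentially small error (Theorem \ref{T:proj}). We make no claim about the convergence of the whole series when positivity fails.

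Our starting point is close to \cite{K4}, where the coefficients of $\ast$ are shown to form the inverse of the infinite matrix of Taylor coefficients of the exponentiated Calabi function. We apply block orthogonalization to the finite sections of such a matrix. The fact that the orthogonalization of jets leads to equations of Toda type is classical, see \cite{Cal}, \cite{CD}, \cite{UT}.

\section{An invariant formula for a general star product}\label{S:formal}

We work on a contractible chart $U$. The construction below applies both to a formal potential $\Psi$, with coefficients in the ring $C^\infty(U)((\nu))$, and to an ordinary smooth complex function $\Psi$, with coefficients in $C^\infty(U)$. In both cases $\omega_{k\bar l}=\p_k\bp_l\Psi$.

The letters $I,J$ denote multi-indices, and $kI$ is obtained from $I$ by adding one to its $k$th entry. We also use multi-indices to label the components of symmetric tensors. The operators $X_k,Y_l$ pairwise commute. Put
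\[
   G_{I\bar J}=X^IY^J1=\e^{-\Psi}\p^I\bp^J\e^{\Psi},\qquad G_N=\left(G_{I\bar J}\right)_{|I|,|J|\leq N},
\]
and pair operators of finite order by the rule
\[
   \Big(\sum f_IX^I,\sum f'_JY^J\Big)=\sum f_If'_JG_{I\bar J}.
\]
Thus $(P,Y^J)=PY^J1$. If $G_{n-1}$ is invertible, then for $|I|=|J|=n$ there are unique operators
\[
   P_I=X^I+\mbox{lower order},\qquad \bar P_J=Y^J+\mbox{lower order}
\]
orthogonal to all operators of order less than $n$. (They are complex conjugate to each other when $\Psi$ is real and $I=J$.) Denote by $H_n$ the matrix
\[
   H_{I\bar J}=(P_I,\bar P_J)=P_IY^J1,\qquad |I|=|J|=n.
\]
It is invertible exactly when $G_n$ is, and we then denote the entries of its inverse by $H^{\bar JI}$. We have $H_0=1$.

Identify the fibre of $S^nT^{1,0}M$ with the space $V_n$ of homogeneous polynomials of degree $n$ in $\xi_1,\ldots,\xi_m$, and set $a^p=\p/\p\xi_p$. We view $H_n$ as the bilinear form $H(\xi^I,\bar\xi^J)=H_{I\bar J}$. Define $A_k:V_n\to V_n$ and $b_l:V_n\to V_{n-1}$ by
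\begin{equation}\label{E:Ab}
   H(A_kf,f')=(\p_kH)(f,f'),\qquad H(b_lf,f')=H(f,\bar\xi_lf'),
\end{equation}
with $b_l=0$ on $V_0$. We write $A_k\xi^I=A_{kI}^{I'}\xi^{I'}$ and $b_l\xi^I=b_{lI}^{I'}\xi^{I'}$.

\begin{lemma}\label{L:rec}
If $H_0,\ldots,H_n$ are invertible, then
\begin{equation}\label{E:P}
   P_{kI}=\p_k\circ P_I-A_{kI}^{I'}P_{I'}
\end{equation}
for $|I|=n$, and on $V_n$ we have
\begin{equation}\label{E:ccr}
   b_l\xi_k=\xi_kb_l+\omega_{k\bar l}+\bp_lA_k.
\end{equation}
\end{lemma}
\begin{proof}
The right-hand side of (\ref{E:P}) has the leading term $X^{kI}$. It annihilates $Y^J1$ for $|J|<n$ by the choice of the $P_I$, and for $|J|=n$ by (\ref{E:Ab}). This proves (\ref{E:P}).

Let $|I|=j\leq n+1$. The commutator $[Y_l,P_I]$ is obtained by applying $\bp_l$ to the coefficients of $P_I$ in the basis $X^{I'}$, so its order is less than $j$. For $|J|<j$ it maps $Y^J1$ to $-P_IY^{lJ}1$, and so does $-b_{lI}^{I'}P_{I'}$. As $G_{j-1}$ is invertible,
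\[
   [Y_l,P_I]=-b_{lI}^{I'}P_{I'}.
\]
Now take the commutator of $Y_l$ with both sides of (\ref{E:P}) and use $[Y_l,\p_k]=-\omega_{k\bar l}$. The equality of the principal symbols of order $n$ is (\ref{E:ccr}).
\end{proof}

Applying (\ref{E:ccr}) to $\xi^I$ and pairing with $\bar\xi^J$, we get the recursion
\begin{equation}\label{E:toda}
   H_{kI\,\overline{lJ}}=\omega_{k\bar l}H_{I\bar J}-R^{(n)}_{k\bar lI\bar J}
   +H_{I\,\overline{lJ'}}\,H^{\bar J'I'}H_{kI'\,\bar J},
\end{equation}
where $|I|=|J|=n$, $|I'|=|J'|=n-1$, the last term is absent for $n=0$, and
\[
   R^{(n)}_{k\bar l}=(\p_kH_n)H_n^{-1}(\bp_lH_n)-\p_k\bp_lH_n
\]
is the curvature of $H_n$. The curvature of a metric on a holomorphic bundle is a tensor. Hence (\ref{E:toda}) shows by induction that the $H_n$ are global tensors which depend only on $\omega$. The Chern connection of $H_n$ acts on symmetric covariant tensors of types $(n,0)$ and $(0,n)$ by
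\begin{align*}
   (\D\theta)_{k,I}&=\p_k\theta_I-(\p_kH_{I\bar J'})H^{\bar J'I'}\theta_{I'},\\
   (\bar\D\theta)_{\bar l,\bar J}&=\bp_l\theta_{\bar J}-\theta_{\bar J'}H^{\bar J'I'}\bp_lH_{I'\bar J}.
\end{align*}
By (\ref{E:P}) and its antiholomorphic analogue, the iterated derivatives $\D^nv$ and $\bar\D^nu$ of functions are symmetric tensors with the components $P_Iv$ and $\bar P_Ju$. The terms of (\ref{E:main}) are therefore
\[
   B_n(u,v)=\sum_{|I|=|J|=n}H^{\bar JI}(\bar P_Ju)(P_Iv).
\]
Returning to the bases $X^I$ and $Y^J$, we find a closed expression for the partial sums,
\begin{equation}\label{E:partial}
   S_N(u,v):=\sum_{n\leq N}B_n(u,v)=\sum_{|I|,|J|\leq N}\left(G_N^{-1}\right)^{\bar JI}(Y^Ju)(X^Iv).
\end{equation}
For $\Psi=\Phi/\nu$ it shows that each $B_n$ is a rational function of $\nu$.

For the rest of the section $\Psi$ is formal. The metric $g$ induces the nondegenerate pairings $H^g(\xi^I,\bar\xi^J)=\p_\eta^I\p_{\bar\eta}^J\e^\gamma|_{\eta=\bar\eta=0}$, which satisfy
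\begin{equation}\label{E:flat}
   H^g(f,\bar\xi_lf')=g_{p\bar l}H^g(a^pf,f').
\end{equation}

\begin{lemma}\label{L:lead}
For all $n$ we have $\nu^nH_n=H^g_n+O(\nu)$. In particular, $H_n$ is invertible and $B_n=O(\nu^n)$.
\end{lemma}
\begin{proof}
Suppose that this is true up to $n$. On $V_n$ the operator $A_k$ then contains no negative powers of $\nu$, and $\nu b_l=g_{p\bar l}a^p+O(\nu)$. By (\ref{E:ccr}), the last equality holds on $V_{n+1}$ as well. Now (\ref{E:Ab}) and (\ref{E:flat}) give the claim for $H_{n+1}$. Finally, $\D$ and $\bar\D$ contain no negative powers of $\nu$, while $H_n^{-1}=O(\nu^n)$.
\end{proof}

Fix a formal function $u$ and consider the formal differential operator
\[
   \Theta v=u\ast v-\sum_nB_n(u,v).
\]
If $v=Y^{J}1$, then $u\ast v=Y^{J}u$ by (\ref{E:char}) and associativity. On the other hand, the expansion of $Y^J$ in the orthogonal system $\bar P_{J'}$ is
\[
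   Y^J=\sum_{|I|=|J'|}H^{\bar J'I}(P_I,Y^J)\bar P_{J'}=\sum_{|I|=|J'|}H^{\bar J'I}(P_Iv)\bar P_{J'}.
\]
Thus $\Theta$ annihilates the functions $\nu^{|J|}Y^J1=\prod_l(\bp_l\Phi)^{J_l}+O(\nu)$. If $\Theta\neq0$, its lowest nonzero coefficient is a differential operator in holomorphic directions which annihilates all polynomials in $\bp_1\Phi,\ldots,\bp_m\Phi$. This is impossible: as $g$ is nondegenerate, these polynomials realize every finite jet in holomorphic directions at every point. So $\Theta=0$.

To compute the symbol (\ref{E:T}), note that the conjugation by $\e^{\bar\eta^l\bp_l\Phi}$ turns $\D$ into $\D+\bar\eta^\flat$, where $\bar\eta^\flat$ is the tensor multiplication by $g_{k\bar l}\bar\eta^l dz^k$. Likewise $\bar\D$ turns into $\bar\D+\eta^\flat$ with $\eta^\flat=g_{k\bar l}\eta^kd\bar z^l$. The outcome is our first theorem.

\begin{theorem}\label{T:formal}
Let $\ast$ be any star product with separation of variables on a pseudo-K\"ahler manifold, and let $\omega$ be its formal form. The recursion (\ref{E:toda}) with $H_0=1$ defines global invertible formal tensors $H_n$, symmetric in each group of indices. The product and its total symbol are
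\begin{align*}
   u\ast v&=\sum_{n\geq0}H_n^{-1}\left(\bar\D^nu,\D^nv\right),\\
   T&=\sum_{n\geq0}H_n^{-1}\left((\bar\D+\eta^\flat)^n1,(\D+\bar\eta^\flat)^n1\right).
\end{align*}
\end{theorem}

\section{The size of the terms and the location of their poles}\label{S:analytic}

Treat $z$ and $\bar z$ as independent variables and denote by $\Omega_r\subset\C^{2m}$ the polydisc of radius $r$ about the origin. Assume that the series $h_{k\bar l}:=\nu\omega_{k\bar l}$ converges to a holomorphic matrix function on $\{|\nu|<r_0\}\times\Omega_{r_0}$, bounded together with its inverse $h^{\bar lk}$. This holds, for example, for the standard product of a real analytic metric of any signature. Until Theorem \ref{T:analytic}, the positive constants $c,C$ depend only on $m$, $r_0$, and these bounds. Dilating the coordinates, we replace $\Omega_{r_0}$ with $\Omega_2$.

The plan is to derive a closed equation for the connection operators $A_k$ and to solve it by contraction. Differentiation of the second equality in (\ref{E:Ab}) gives $[b_l,A_k]=\p_kb_l$. In terms of
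\[
   \beta^p=\nu h^{\bar lp}b_l\quad\mbox{and}\quad\Gamma^p_{kq}=h^{\bar lp}\p_kh_{q\bar l},
\]
the relation (\ref{E:ccr}) and this one become
\begin{equation}\label{E:two}
   [\beta^p,\xi_k]=\delta^p_k+\nu h^{\bar lp}\bp_lA_k,\qquad
   [\beta^p,A_k]=\p_k\beta^p+\Gamma^p_{kq}\beta^q.
\end{equation}

A degree preserving operator $F$ on $\C[\xi]$ is uniquely a series $\sum_jF_j$, where $F_j$ is a combination of the monomials $\xi^Ia^J$ with $|I|=|J|=j$. Only the components with $j\leq n$ act on $V_n$. Set $\Lambda F=\sum jF_j$. The zeroth component of $A_k$ vanishes because $H_0=1$. For operators with $F_0=0$ we have $[a^r,F]=F^r_qa^q$, where the linear maps $F\mapsto F^r_q$ are defined by
\[
   (\xi^Ia^J)^r_q=j^{-1}I_rJ_q\,\xi^{I'}a^{J'},\qquad rI'=I,\ qJ'=J.
\]
By the Euler identity in the variables $a$, the first relation in (\ref{E:two}) gives
\begin{equation}\label{E:eps}
   \beta^p=a^p+\varepsilon^p_qa^q,\qquad \varepsilon^p_q=\nu h^{\bar lp}(\Lambda+1)^{-1}\bp_lA_q.
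\end{equation}
Substitute this into the second relation and multiply on the left by $\xi_p$. Since $\xi_p[a^p,A_k]=\Lambda A_k$, we obtain
\begin{equation}\label{E:fix}
   \Lambda A_k=\xi_p\left(\Gamma^p_{kq}+\Gamma^p_{kr}\varepsilon^r_q+\p_k\varepsilon^p_q
   +[A_k,\varepsilon^p_q]-\varepsilon^p_r(A_k)^r_q\right)a^q.
\end{equation}

Fix $N\geq1$. With $(n)_j=n(n-1)\ldots(n-j+1)$, put
\[
   \varrho_n=1-\tfrac12\sqrt{n/N},\qquad w(j,d)=\max_{0\leq n\leq N}(n)_j\,\varrho_n^d.
\]
We say that the product of $\xi^Ia^J$, $|I|=|J|=j$, with a monomial of degree $d$ in $z,\bar z$ has type $(j,d)$. For a series $F=\sum c_\mu\mu$ of such monomials define the seminorms
\[
   \|F\|=\sum|c_\mu|\,(j+1)\,w(j,d),\qquad \|F\|'=\sum|c_\mu|\,j^2\,w(j-1,d),
\]
the second one only when $F_0=0$. They are complete norms modulo the components with $j>N$ and $j>N+1$, respectively.

\begin{lemma}\label{L:norms}
We have $\|FF'\|\leq2\|F\|\|F'\|$ and $\|\Lambda^{-1}(\xi_pFa^q)\|'=\|F\|$. If $F_0=0$, then
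\begin{gather*}
   \|F^r_q\|\leq\|F\|',\qquad \|[F,F']\|\leq4\|F\|'\,\|\Lambda F'\|,\\
   \|\bp_lF\|+\|(\Lambda+1)^{-1}\p_k\bp_lF\|\leq CN\|F\|'.
\end{gather*}
\end{lemma}
\begin{proof}
We may assume that $F,F'$ are monomials of types $(i,d)$ and $(j,d')$. The statements about $\xi_pFa^q$ and $F^r_q$ follow from the definitions. By the Leibniz rule, $FF'$ is a sum over $0\leq s\leq\min(i,j)$ of at most $c_s(i,j)=s!\binom is\binom js$ monomials of type $(i+j-s,d+d')$. The identity $\sum_sc_s(i,j)(n)_{i+j-s}=(n)_i(n)_j$ shows that
\[
   c_s(i,j)\,w(i+j-s,d+d')\leq w(i,d)\,w(j,d').
\]
As $(\min(i,j)+1)(i+j+1)\leq2(i+1)(j+1)$, the product estimate follows. In the commutator the terms with $s=0$ cancel, and $c_s(i,j)\leq ij\,c_{s-1}(i-1,j)$ for $s\geq1$. The same computation with $i-1$ in place of $i$ gives
\[
   \|[F,F']\|\leq4ij\cdot i\,w(i-1,d)\cdot(j+1)\,w(j,d'),
\]
as claimed. For the last estimate we show that
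\begin{equation}\label{E:key}
   d^2w(j,d)\leq128Nj^2w(j-1,d),\qquad j\geq1.
\end{equation}
Let $j\leq n\leq N$ and $t=\lceil n/(2j)\rceil$, so that $t-1\leq(n-1)/(2j)$. Among the sequences of $j-1$ distinct elements of a set of size $n-1$, at most one half meet a given subset of size $t-1$. Hence $(n)_j=n(n-1)_{j-1}\leq2n(n-t)_{j-1}$. Further, $\varrho_{n-t}-\varrho_n\geq\vartheta:=t/(4\sqrt{nN})$, so $\varrho_n\leq\e^{-\vartheta}\varrho_{n-t}$. Since $d^2\e^{-d\vartheta}\leq\vartheta^{-2}$,
\[
   d^2(n)_j\varrho_n^d\leq2n\vartheta^{-2}(n-t)_{j-1}\varrho_{n-t}^d\leq128Nj^2w(j-1,d),
\]
which is (\ref{E:key}). Multiplying (\ref{E:key}) by $w(j,d)\leq Nw(j-1,d)$ we also get $d\,w(j,d)\leq12Nj\,w(j-1,d)$. A derivative multiplies a monomial by at most $d$ and lowers $d$ by one, and $w(j,d-1)\leq2w(j,d)$. These inequalities give the required bounds for one and for two derivatives.
\end{proof}

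The seminorms $\|\cdot\|$ of the functions $h^{\bar lp}$, $\p_kh^{\bar lp}$, $\Gamma^p_{kq}$ are at most $C$ by the Cauchy inequalities. For the tuple $A=(A_k)$, Lemma \ref{L:norms} and (\ref{E:eps}) give
\begin{equation}\label{E:epsbound}
   \|(\Lambda+1)\varepsilon^p_q\|+\|\p_k\varepsilon^p_q\|\leq CN|\nu|\,\|A\|'.
\end{equation}
After applying $\Lambda^{-1}$, equation (\ref{E:fix}) therefore takes the form
\[
   A=A^0+L_1(A)+L_2(A,A),
\]
where $\|A^0\|'\leq C$ and the linear map $L_1$ and the bilinear map $L_2$ have norms at most $CN|\nu|$ with respect to $\|\cdot\|'$. For $|\nu|\leq c/N$ the right-hand side is a contraction of a ball of radius independent of $N$. Its fixed point is holomorphic in $\nu$. As $L_1$ and $L_2$ are divisible by $\nu$, the equation has only one solution in formal series in $\nu$, modulo the components with $j>N+1$. Thus the formal operators $A_k$ converge for $|\nu|\leq c/N$ modulo these components, and $\|A\|'\leq C$.

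Give $V_n$ the Hilbert norm $|\cdot|$ in which the monomials are orthogonal and $|\xi^I|^2=I!$. Then $\xi_p$ is adjoint to $a^p$ and $\sum_p|a^pf|^2=n|f|^2$, so the operator $\xi^Ia^J$ has norm at most $(n)_j$ on $V_n$. Recall that $\varrho_n\geq1/2$. Decreasing $c$ and using (\ref{E:epsbound}), we get the following bounds for the operator norms on $V_n$, $n\leq N$, at the points of $\Omega_{1/2}$:
\begin{equation}\label{E:op}
   |A_k|\leq CN,\qquad |\varepsilon^p_q|\leq\frac1{2m}.
\end{equation}
In particular, $\sum_p|\beta^pf|^2\geq n|f|^2/4$.

Write $\nu^nH(f,\cdot)=H^h(M_nf,\cdot)$ on $V_n$, where $H^h$ is defined as $H^g$ with $h$ in place of $g$. By (\ref{E:Ab}) and (\ref{E:flat}),
\[
   a^pM_n=M_{n-1}\beta^p,\qquad\mbox{hence}\qquad M_n=n^{-1}\xi_pM_{n-1}\beta^p.
\]
The second equality shows that $M_n$ converges for $n\leq N$ and $|\nu|\leq c/N$. The first one then gives $|M_nf|\geq2^{-n}|f|$ by induction. So $H_n$ is invertible for $\nu\neq0$ and $|H_n^{-1}|\leq(C|\nu|)^n$. The recursion (\ref{E:toda}) persists by analytic continuation, so these $H_n$ are the tensors attached to the numerical form $h/\nu$.

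Finally, regard $v_n=\D^nv$ as a linear functional on $V_n$. By (\ref{E:P}),
\[
   v_{n+1}=\frac1{n+1}\left(\p_kv_n-v_nA_k\right)a^k.
\]
Use (\ref{E:op}) and the Cauchy inequality, shrinking the polydisc by $1/(4N)$ at each step. This gives $|v_N|\leq(CN)^N(N!)^{-1/2}\sup|v|$ on $\Omega_{1/4}$. Exchanging the roles of $z$ and $\bar z$, we get the same bound for $\bar\D^Nu$. Since $N^N\leq\e^NN!$, we reach the following conclusion in the original coordinates.

\begin{theorem}\label{T:analytic}
Under the assumptions of this section there are $c,C>0$ with the following property. For each $n\geq1$ and $0<|\nu|\leq c/n$ the tensors $H_0,\ldots,H_n$ are invertible on $\Omega_{r_0/8}$. The operator $B_n$ is holomorphic in $|\nu|\leq c/n$, and for bounded holomorphic $u,v$ on $\Omega_{r_0}$,
\[
   \sup_{\Omega_{r_0/8}}|B_n(u,v)|\leq(Cn|\nu|)^n\sup_{\Omega_{r_0}}|u|\,\sup_{\Omega_{r_0}}|v|.
\]
\end{theorem}

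We may assume that $Cc\leq1/2$. For $|u|,|v|\leq1$ we then have
\begin{equation}\label{E:SN}
   |S_N(u,v)|\leq2\quad\mbox{if }|\nu|\leq c/N.
\end{equation}
As $S_N$ agrees with $\ast$ modulo $\nu^{N+1}$, the Cauchy inequalities in $\nu$ give $|C_N(u,v)|\leq2(N/c)^N$ and
\begin{equation}\label{E:taylor}
   \Big|S_N(u,v)-\sum_{r\leq N}\nu^rC_r(u,v)\Big|\leq4\left(\frac{N|\nu|}c\right)^{N+1}
   \quad\mbox{if }|\nu|\leq\frac c{2N}.
\end{equation}
Factorial bounds for coefficients such as $C_N$ are known in the K\"ahler case from analytic microlocal analysis \cite{RSV}, \cite{Del}, \cite{Ch}. Here they come from the absence of poles.

We turn to the optimality of the radius $c/n$. Consider the standard product of a smooth positive definite metric. At a point $x$ choose normal coordinates and a potential such that, up to a sufficiently high order,
\[
   \Phi=|z|^2+\sum_{r,s\geq2}\Phi_{r,s},
\]
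with $\Phi_{r,s}$ of bidegree $(r,s)$. At $x$ we have $X^Iv=\p^Iv$ and $Y^Ju=\bp^Ju$. By (\ref{E:partial}), $G_N^{-1}$ is the matrix of coefficients of $S_N$ at $x$. Thus every nonzero root of
\[
   \tau_N(\nu)=\det\left(\nu^{|I|}G_{I\bar J}(x)/I!\right)_{|I|,|J|\leq N}
\]
is a pole of $S_N$. The entries of this determinant are polynomials in $\nu$ of degree at most $N$, so $\deg\tau_N=O(N^{m+1})$.

Let $f\mapsto\hat f$ be the linear map taking $z^I\bar z^J$ to $\xi^Ia^J$, and put $W=\sum\nu^{(r+s-2)/2}\Phi_{r,s}$. The number
\[
   \nu^{(|I|+|J|)/2}G_{I\bar J}(x)/I!=\p^I\bp^J\e^{|z|^2+W}\big|_{z=0}/I!
\]
is the coefficient of $\xi^I$ in $\widehat{\e^W}\xi^J$. Hence $\tau_N$ is the determinant of the compression of $\widehat{\e^W}$ to $V_0\oplus\ldots\oplus V_N$, and $\tau_N(0)=1$. If $f$ has bidegree $(j,j)$, the trace of $\hat f$ on this space is $\binom{N+m}{m+j}\Delta^jf/j!$, where $\Delta=\sum\p_k\bp_k$, as one checks on monomials. Other bidegrees give trace zero. The part of bidegree $(3,3)$ of the symbol of $(\hat\Phi_{2,2})^2$ is $\sum_p|\p_p\Phi_{2,2}|^2$, and its part of bidegree $(4,4)$ is $\Phi_{2,2}^2$. Expanding the trace of the logarithm, we find $\log\tau_N=t_1\nu+t_2\nu^2+\ldots$ with
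\begin{align*}
   t_1&=\frac12\binom{N+m}{m+2}\Delta^2\Phi_{2,2},\\
   t_2&=\frac16\binom{N+m}{m+3}\Delta^3\Big(\Phi_{3,3}-\frac12\sum_p|\p_p\Phi_{2,2}|^2\Big)+O(N^{m+2}).
\end{align*}
We have $\Phi_{2,2}=-\frac14R_{kp\bar l\bar q}z^kz^p\bar z^l\bar z^q$, where $R$ is the curvature tensor at $x$. Let $|R|^2$ and $|\Ric|^2$ be the sums of the squared moduli of the components of $R$ and of its trace. Let $\varkappa=g^{\bar lk}\p_k\bp_l\log\det g$, a constant multiple of the scalar curvature. The parts of $\log\det g$ of bidegrees $(1,1)$ and $(2,2)$ are
\[
   \Delta\Phi_{2,2}\quad\mbox{and}\quad
   \Delta\Phi_{3,3}-\frac12\sum_{k,l}|\p_k\bp_l\Phi_{2,2}|^2.
\]
The operator $\Delta^j$ takes a monomial of bidegree $(j,j)$ to $j!$ times the sum of its complete contractions. It follows that at $x$
\begin{gather*}
   \varkappa=\Delta^2\Phi_{2,2},\qquad \Delta\varkappa=\Delta^3\Phi_{3,3}-|R|^2-2|\Ric|^2,\\
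   \Delta^3\sum_p|\p_p\Phi_{2,2}|^2=3\left(|R|^2+2|\Ric|^2\right).
\end{gather*}
So the factor $\Delta^3(\ldots)$ in $t_2$ equals $\Delta\varkappa-\frac12|R|^2-|\Ric|^2$.

Write $\tau_N=\prod_i(1-\lambda_i\nu)$, so that $\sum\lambda_i=-t_1$ and $\sum\lambda_i^2=-2t_2$. If $\varkappa(x)\neq0$, the first sum is of exact order $N^{m+2}$. If $\varkappa=0$ near $x$ and $R(x)\neq0$, the second sum is of exact order $N^{m+3}$. There are $O(N^{m+1})$ summands, so in both cases $\max|\lambda_i|\geq cN$ for large $N$, with some $c>0$. This establishes the next theorem.

\begin{theorem}\label{T:poles}
Consider the standard product on a K\"ahler manifold. For every $x$ in a dense subset of the set where the curvature is nonzero there is $C$ such that, for all large $N$, one of the operators $B_0,\ldots,B_N$ at $x$ has a pole in the disc $|\nu|\leq C/N$. In particular, for a nonflat K\"ahler metric the constant $c$ in Theorem \ref{T:analytic} cannot be replaced with a positive sequence tending to infinity.
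\end{theorem}

\section{Convergence to Berezin's product}

Now $\omega$ is an ordinary smooth real closed $(1,1)$-form with a real local potential $\Psi$. The main example is $\omega=\omega_{-1}/\nu$ for a number $\nu>0$. Adapting Calabi's term \cite{Cal}, we call $\omega$ resolvable if all the Hermitian matrices $G_N$ are positive semidefinite at all points. When the $H_n$ are invertible, this simply means that all of them are positive definite.

We must also allow degenerate $H_n$, which occur on compact manifolds. For a resolvable form the orthogonalization of Section \ref{S:formal} can be performed at each point $x$. The operators $P_I$ are then unique up to null operators, that is, operators with $(P,\bar P)(x)=0$, and $H_n\geq0$ is well defined. Call a smooth function $v$ admissible if $(Pv)(x)=0$ for every $x$ and every $P$ null at $x$. For such $v$ the functional $\D^nv=(P_Iv)$ is well defined and vanishes on $\ker H_n$. If $\bar u$ and $v$ are admissible, we define $B_n(u,v)$ by (\ref{E:main}), inverting $H_n$ on $V_n/\ker H_n$. When all $H_n$ are invertible, every function is admissible.

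Our inner products are antilinear in the first argument. For analytic forms the following lemma is Calabi's criterion \cite{Cal}. The proof that analyticity is automatic is modelled on the classical theorems of Bernstein and Lelong on functions with nonnegative derivatives or iterated Laplacians.

\begin{lemma}\label{L:calabi}
A smooth form $\omega$ is resolvable if and only if locally $\e^\Psi=\|\phi\|^2$ for an antiholomorphic map $\phi$ to a Hilbert space.
\end{lemma}
\begin{proof}
Put $K=\e^\Psi$. If $K=\|\phi\|^2$, then $\p^I\bp^JK=\langle\bp^I\phi,\bp^J\phi\rangle$ is a Gram matrix. Conversely, let $\omega$ be resolvable, so that $\p^I\bp^IK\geq0$ for all $I$. The mean $\mu_f(\rho)$ of a function of one complex variable over the circle $|z|=\rho$ satisfies
\[
   \mu_f(\rho)=f(0)+4\int_0^\rho\mu_{\p\bp f}(r)\,r\log(\rho/r)\,dr.
\]
If $(\p\bp)^jf\geq0$ for all $j\geq0$, induction on $j$ gives
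\[
   \mu_f(\rho)\geq\rho^{2j}(j!)^{-2}(\p\bp)^jf(0).
\]
Applying this in each variable, we get $\p^I\bp^IK\leq C(I!)^2\rho^{-2|I|}$ locally uniformly for some $\rho>0$. By the Cauchy--Schwarz inequality, $|\p^I\bp^JK|\leq CI!J!\rho^{-|I|-|J|}$, so $K$ is real analytic. Choose vectors $c_I$ in a Hilbert space with $\langle c_I,c_J\rangle=\p^I\bp^JK(0)$. Then $\phi=\sum c_I\bar z^I/I!$ converges near the origin and $\|\phi\|^2=K$.
\end{proof}

Fix such a family of coherent states $\phi:U\to\Hil$ on a connected chart, and assume that its values span a dense subspace of $\Hil$. The covariant symbol of an operator $\mathbf A$ on $\Hil$ is $\sigma(\mathbf A)=\langle\phi,\mathbf A\phi\rangle/K$, where $K=\|\phi\|^2$. More generally, consider the functions
\begin{equation}\label{E:uv}
   u=\langle\chi,\phi\rangle/K,\qquad v=\langle\phi,\psi\rangle/K,
\end{equation}
where $\chi,\psi:U\to\Hil$ are antiholomorphic. Let $\mathcal F_n(x)$ be the span of the vectors $\bp^I\phi(x)$ with $|I|\leq n$, and let $\Pi_n(x)$ be the orthogonal projection onto $\mathcal F_n(x)\ominus\mathcal F_{n-1}(x)$. A vector orthogonal to all $\mathcal F_n(x)$ is orthogonal to $\phi(U)$ by the identity theorem. Hence $\sum_n\Pi_n(x)=1$ for every $x$.

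To $P=\sum f_IX^I$ assign the vector $\phi_P=\sum\bar f_I\bp^I\phi$. Since $X^I=K^{-1}\p^I\circ K$, we have
\[
   (P,\bar P')=\langle\phi_P,\phi_{P'}\rangle/K,\quad Pv=\langle\phi_P,\psi\rangle/K,\quad
   \bar Pu=\langle\chi,\phi_P\rangle/K.
\]
So $\bar u$ and $v$ are admissible. For $|I|=n$ the vectors $\phi_{P_I}=\Pi_n\bp^I\phi$ span the range of $\Pi_n$, and their Gram matrix is $KH_n$. Therefore
\begin{equation}\label{E:pars}
   \Pi_n\psi=\phi_{P_J}H^{\bar JI}P_Iv,\qquad B_n(u,v)=\langle\chi,\Pi_n\psi\rangle/K.
\end{equation}
Thus $\sum_nB_n(u,v)=\langle\chi,\psi\rangle/K$, and
\begin{equation}\label{E:tail}
   \sum_{n>N}|B_n(u,v)|\leq\dist(\chi,\mathcal F_N)\dist(\psi,\mathcal F_N)/K.
\end{equation}
These distances are infima of continuous functions, so they are upper semicontinuous. They decrease to zero, and by Dini's theorem they do so locally uniformly.

Conversely, let $v$ be any smooth admissible function for which the sum $\sum_nB_n(\bar v,v)$ is locally bounded. At each point $x$ the antilinear functional $\phi_P\mapsto KPv$ is well defined, and its squared norm on $\mathcal F_N(x)$ is $KS_N(\bar v,v)$. So there is a locally bounded map $\psi:U\to\Hil$ such that $f=Kv$ satisfies $\p^If=\langle\bp^I\phi,\psi\rangle$ for all $I$. In particular, $|\p^If|\leq CI!\rho^{-|I|}$ locally, and
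\[
   \langle\phi(y),\psi(x)\rangle=\lim_{N\to\infty}\sum_{|I|\leq N}\p^If(x)\frac{(y-x)^I}{I!}
\]
uniformly for $x,y$ in a small ball. The derivative $\p/\p x^k$ of the $N$th sum telescopes to $\sum_{|I|=N}\p^{kI}f(x)(y-x)^I/I!$, which tends to zero uniformly. The limit is therefore antiholomorphic in $x$. As the vectors $\phi(y)$ span a dense subspace and $\psi$ is locally bounded, $\psi$ is antiholomorphic. We summarize.

\begin{theorem}\label{T:conv}
Let $\omega$ be a smooth resolvable form, and let $\phi:U\to\Hil$ be as above. A smooth function $v$ on $U$ is admissible and has a locally bounded sum $\sum_nB_n(\bar v,v)$ if and only if it is of the form (\ref{E:uv}). For $u,v$ as in (\ref{E:uv}) the series (\ref{E:main}) converges absolutely and locally uniformly to $\langle\chi,\psi\rangle/\|\phi\|^2$. In particular, for all bounded operators $\mathbf A,\mathbf B$ on $\Hil$,
\[
   \sigma(\mathbf A\mathbf B)=\sum_{n\geq0}H_n^{-1}\left(\bar\D^n\sigma(\mathbf A),\D^n\sigma(\mathbf B)\right).
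\]
\end{theorem}

The last assertion is the case $\chi=\mathbf A^*\phi$, $\psi=\mathbf B\phi$. It requires neither a group action nor a resolution of the identity by the coherent states. It applies, for instance, to the Bergman metric and the Bergman space of every bounded domain.

We now combine Theorems \ref{T:analytic} and \ref{T:conv}. Let $M$ be a connected closed complex submanifold of a projective space with the induced Fubini--Study metric, so that $\Phi=\log(1+|Z|^2)$ in unitary affine coordinates $Z$. Give the polynomials of degree at most $\ell$ in $Z$ the norm in which the monomials are orthogonal and $\|Z^I\|^2=I!/(\ell)_{|I|}$. Let $\Hil_\ell$ be the space of their restrictions to $M$ with the quotient norm. The vectors
\[
   \phi(y)=\big(1+Z\cdot\overline{Z(y)}\big)^\ell\big|_M
\]
satisfy $\langle\phi(y),f\rangle=f(y)$ and are coherent states for the form $\ell\omega_{-1}$. The covariant symbols of the operators on $\Hil_\ell$ form the space $\A_\ell$ spanned by the functions $f\bar f'/(1+|Z|^2)^\ell$ with $f,f'\in\Hil_\ell$. Composition of operators induces Berezin's product $\ast_\ell$ on $\A_\ell$. We have $\A_\ell\subset\A_{\ell+1}$, and the union of these spaces is dense in $C(M)$. This quantization was studied in \cite{LMS} and \cite{An}. Asymptotic expansions of Berezin's product were obtained in \cite{CGR} under a regularity assumption, which we do not make.

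Fix $u,v\in\A_{\ell_0}$, and let $\ell\geq\ell_0$ and $1\leq N\leq c'\ell$ with a small $c'>0$. From now on constants may depend on $M,u,v,\ell_0$, but not on $N$, $\ell$, or the point. Given $x\in M$, choose unitary affine coordinates $Z=(z,z')$ centered at $x$ such that $z'=0$ is the tangent space. Then $z$ is a coordinate system on $M$ near $x$, and $K(x)=1$. By Chow's theorem and the Jacobian criterion, $z'=q(Z)$ on $M$, where $q$ is a polynomial map without constant and linear terms. By compactness, the degree and the coefficients of $q$ can be bounded uniformly in $x$, and Theorem \ref{T:analytic} applies in these charts with uniform constants.

Write $v=p(Z,\bar Z)/(1+|Z|^2)^{\ell_0}$. If $v=\sigma(\mathbf B)$ on $\Hil_\ell$, then polarization shows that $\psi=\mathbf B\phi(x)$ is the restriction of $p(Z,0)$. To estimate $\dist(\psi,\mathcal F_N(x))$, set
\[
   \pi(Z,\nu)=S_N(u_Z,v)(x),\qquad u_Z(y)=\big(1+Z\cdot\overline{Z(y)}\big)^{1/\nu},
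\]
where $S_N$ refers to the standard product. This is a polynomial of degree at most $N$ in $Z$. Since $Y^J=\bp^J$ at $x$, formula (\ref{E:pars}) shows that $\pi(Z,1/\ell)$ restricts to the projection of $\psi$ onto $\mathcal F_N(x)$. The function $\pi$ is holomorphic in $|\nu|\leq c/N$, including $\nu=0$, because $B_n$ is divisible by $\nu^n$ and differentiates $u_Z$ at most $n$ times. For $|\nu|=c/N$ and $Z$ in the unit polydisc we have $|u_Z|\leq C^N$ on a fixed small polydisc, so $|\pi|\leq C^N$ by (\ref{E:SN}). By the maximum principle the same holds at $\nu=1/\ell$. Hence the sum of the moduli of the coefficients of
\[
   f(Z)=p(Z,0)-\pi(Z,1/\ell)
\]
is at most $C^N$. The restriction $f|_M$ is orthogonal to $\mathcal F_N(x)$, so it vanishes at $x$ to order at least $N+1$.

In each monomial of $f$ of degree at most $N$ which involves $z'$, replace one factor from $z'$ with the corresponding component of $q$. This raises the degree of the monomial, preserves $f|_M$, and multiplies the sum of the moduli of the coefficients by at most $C$. After $N$ such rounds the monomials of degree at most $N$ involve only $z$, and so they are absent by the order of vanishing of $f|_M$. The remaining monomials have degrees $j$ with $N+1\leq j\leq N+C\leq\ell/2$, and their squared norms are at most $(2j/\ell)^j$. Consequently
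\[
   \dist(\psi,\mathcal F_N(x))^2=\|f|_M\|^2\leq(CN/\ell)^{N+1}.
\]
The same argument applies to $\bar u$. Together with (\ref{E:tail}) and (\ref{E:taylor}) this yields our last theorem.

\begin{theorem}\label{T:proj}
Let $M$ be a connected closed complex submanifold of a projective space with the induced metric, and let $u,v\in\A_{\ell_0}$. For all $\ell\geq\ell_0$ the product $u\ast_\ell v$ is the sum of the series (\ref{E:main}) for the form $\ell\omega_{-1}$. There are $c',C>0$ such that, for $1\leq N\leq c'\ell$, both $|u\ast_\ell v-S_N(u,v)|$ and
\[
   \Big|u\ast_\ell v-\sum_{r\leq N}\ell^{-r}C_r(u,v)\Big|
\]
are at most $(CN/\ell)^{N+1}$ on $M$. Here $C_r$ are the operators of the standard star product. If $N$ is the integer part of a sufficiently small multiple of $\ell$, the errors are exponentially small in $\ell$.
\end{theorem}

We finish with the first terms of the formula for the standard product. The recursion (\ref{E:toda}) gives $H_1=\nu^{-1}g$ and
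\[
   H_{kp\bar l\bar q}=\nu^{-2}\left(g_{k\bar l}g_{p\bar q}+g_{k\bar q}g_{p\bar l}\right)-\nu^{-1}R_{kp\bar l\bar q}.
\]
Let $\nabla,\bar\nabla$ be the two parts of the K\"ahler connection, let $(\cdot,\cdot)_g$ be the complete contraction with $g^{\bar lk}$, and put $(R\theta)_{kp}=R_{kp\bar l\bar q}g^{\bar ls}g^{\bar qt}\theta_{st}$. Then
\[
   u\ast v=uv+\nu(\bar\nabla u,\nabla v)_g
   +\frac{\nu^2}2\Big(\bar\nabla^2u,\big(1-\tfrac\nu2R\big)^{-1}\nabla^2v\Big)_g+\ldots.
\]
The third term alone sums an infinite family of terms of (\ref{E:old}), which begins, in the notation of \cite{K3}, with $\frac12\nu^2\gamma^2+\frac14\nu^3\rho_{2,2}+\frac18\nu^4\tilde\rho$. For $m=1$ the recursion is the Toda equation
\[
   \frac{H_{n+1}}{H_n}=\frac{H_n}{H_{n-1}}+\frac g\nu+\p\bp\log H_n.
\]
On the unit disc with $\Phi=-\log(1-|z|^2)$ its solution is $H_n=n!\,\nu^{-n}g^n\prod_{j<n}(1+j\nu)$, and we recover the known expression
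\[
   T=\sum_{n\geq0}\frac{\nu^n\gamma^n}{n!\,(1+\nu)\ldots(1+(n-1)\nu)}.
\]
It converges for every $\nu>0$. In the expansion (\ref{E:old}) of the same symbol, the coefficient of $\gamma^n$, $n\geq2$, converges only for $|\nu|<1/(n-1)$.

\end{document}
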